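# Optimal design of collisional collective heat engines: Comparison between interaction orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions can raise the power and efficiency of a two-stroke heat engine, but the largest possible gain has remained unknown. We determine it for many two-level units with single-unit transitions and all-to-all interactions involving at most $k$ units. The maximum work per unit is given exactly, at all temperatures, by two Gaussian quadrature rules. For small Carnot efficiency $\eta_c$ it scales as $\eta_c^{1+1/k}$, against $\eta_c^2$ for optimally tuned independent units, so the collective gain is unbounded. In this regime the efficiency at maximum power, at long fixed period, is $k\eta_c/(k+1)$. For pair interactions it exceeds both $2\eta_c/3$ and the Curzon–Ahlborn value at all temperatures. The optimum is approached in the periodic steady state for odd $k$, and on exponentially long-lived cycles for even $k$. We also obtain the exact optimum at every finite period when the order is unrestricted, and the range of periods over which order $k$ retains the fast-switching power.

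## I. Introduction

Coupling many small machines is an established way of improving energy conversion [1,2]. One of the simplest settings for it is the collisional, or two-stroke, engine. Its working medium alternates between two baths, and all parameters stay constant during each stroke. Hawthorne, Cleuren and Fiore [3] solved such an engine for two interacting units. They exhibited parameters at which it outperforms independent units with the same individual energies and exceeds the Curzon–Ahlborn efficiency [4]. They proposed larger systems, and a comparison among interactions, as the next step.

The closest later study is that of Forão, Datta, Fiore and Barato [5]. They optimized Ising cycles that equilibrate in each stroke and found more work than for independent spins, as well as a zero-field cycle above the Curzon–Ahlborn value. Finite periods were treated by simulation. Other routes toward Carnot efficiency use freely designed or highly degenerate spectra [6–8], critical scaling [9] or continuous driving [10]. Collective reductions of dissipation have also been derived assuming a single relaxation time [11]. These works do not determine the best engine obtainable from interactions of a given order when the units flip one at a time.

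Here we solve this problem for permutation-invariant interactions and many units. We optimize all energies of both strokes and compare with independent units that are themselves optimized. Our upper bounds hold at finite size and for couplings of any strength. Already for pair interactions, the optimum exceeds that of the equilibrating mean-field cycles of Ref. [5] by a factor that diverges near equilibrium. The efficiency at maximum power also departs from the linear-response value $\eta_c/2$ [12]. Such departures are known for power-law transport and for constrained optimization [13,14]. Here they result from the interaction order alone.

Section II defines the model. Section III treats interactions of a given order, Sec. IV treats finite periods, and Sec. V concludes. The longer proofs are in the appendices.

## II. Model and thermodynamics

Consider $N$ two-level units, $n$ of which are in the upper state. Stroke $\nu\in\{1,2\}$ has duration $\tau_\nu$, temperature $T_\nu=1/\beta_\nu$ and energy $E_\nu(n)$. The second bath is the hot one, and we write

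$$
\tau=\tau_1+\tau_2,\qquad \delta=\frac{T_2}{T_1}-1,\qquad \eta_c=\frac{\delta}{1+\delta}.
$$

A permutation-invariant energy with at most $k$-body terms is a polynomial in $n$ of degree at most $k$. We then say that the engine has *order $k$*. Order 1 describes independent units. Order 2 is $E_\nu=\epsilon_\nu n+V_\nu n(N-n)$, which for $N=2$ is the engine of Ref. [3]. As in that work, the rates for $n\to n+1$ and $n+1\to n$ are

$$
\omega^{(\nu)}_{n+1,n}=\Gamma(N-n)e^{-u^{(\nu)}_n/2},\qquad
\omega^{(\nu)}_{n,n+1}=\Gamma(n+1)e^{u^{(\nu)}_n/2},
\tag{1}
$$

where $u^{(\nu)}_n=\beta_\nu[E_\nu(n+1)-E_\nu(n)]$.

Let $J_n=\omega_{n+1,n}p_n-\omega_{n,n+1}p_{n+1}$ be the probability flux, and let $\phi_n$ be its integral over the hot stroke. Thus $\phi_n$ is the increase in the probability that more than $n$ units are excited. In the periodic steady state, the integral over the cold stroke is $-\phi_n$. The heats per unit absorbed from the hot bath ($\nu=2$) and released to the cold bath ($\nu=1$) are

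$$
q_\nu=\frac{T_\nu}{N}\sum_{n=0}^{N-1}\phi_nu_n^{(\nu)} .
\tag{2}
$$

We count output as positive. The work per unit is $w=q_2-q_1$, the power per unit is $\mathcal P=w/\tau$, and the efficiency is $\eta=w/q_2$.

The binary entropy and its derivative are denoted by

$$
s(z)=-z\ln z-(1-z)\ln(1-z),\qquad a(z)=s'(z)=\ln\frac{1-z}{z}.
$$

A *mean-field design* has $\beta_\nu E_\nu(n)=Ne_\nu(n/N)$, with fixed polynomials $e_\nu$ and fields $u_\nu=e_\nu'$. For such designs we use the law of large numbers for density-dependent jump processes [15]. On any bounded time interval, $n/N$ follows the solution of

$$
\dot z=v\big(z,a(z)-u_\nu(z)\big),\qquad v(z,A)=2\Gamma\sqrt{z(1-z)}\,\sinh\frac A2,
\tag{3}
$$

within any fixed tolerance, except with probability $O(e^{-cN})$ for some $c>0$, uniformly in the initial state. The velocity in Eq. (3) equals $\Gamma[(1-z)e^{-u_\nu/2}-ze^{u_\nu/2}]$. It is smooth on $[0,1]$ and points inward at both ends.

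We call a periodic solution of Eq. (3) a *macroscopic cycle*. If its hot stroke runs from $x$ to $y$, then

$$
q_\nu=T_\nu\int_x^y u_\nu(z)\,dz .
\tag{4}
$$

A finite system started near a linearly stable cycle stays near it, with probability tending to one, for a number of periods exponential in $N$.

## III. Interactions of a given order

### A. Main expressions and the optimal work

The reflection $z\to1-z$ preserves the order, so we may take $x<y$. By Eq. (3), the cycle can be traversed only if

$$
u_2(z)<a(z)<u_1(z)\qquad\text{on }[x,y].
\tag{5}
$$

For $z>1/2$ this gives $T_2u_2-T_1u_1<0$, so discarding that part of the interval can only increase the work. We must therefore approximate $a$ from below and from above by polynomials of degree $k-1$. Best one-sided approximations are governed by Gaussian quadrature, a fact due to Bojanic and DeVore [16].

Let $m=\lceil k/2\rceil$. Define $L_k(x,y)$ and $U_k(x,y)$ by applying the following rules to $\int_x^y a\,dz$.

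| Order | $L_k$ | $U_k$ |
|---|---|---|
| $k=2m$ | Gauss, $m$ nodes | Lobatto, $m+1$ nodes |
| $k=2m-1$ | Radau, $m$ nodes including $y$ | Radau, $m$ nodes including $x$ |

These rules have positive weights and are exact up to degree $k-1$ [17]. Hence Eq. (5) implies $\int u_2\le L_k$ and $\int u_1\ge U_k$.

Both estimates are sharp. Let $P_-$ and $P_+$ be the polynomials of degree at most $k-1$ that match $a$ at the nodes of $L_k$ and $U_k$, respectively, and match $a'$ at the interior nodes. Their integrals are $L_k$ and $U_k$. The Hermite remainder is

$$
a(z)-P_\pm(z)=\frac{(-1)^k}{k}\,b_k(\xi)\,\Pi_\pm(z),\qquad
b_k(z)=\frac1{z^k}-\frac{(-1)^k}{(1-z)^k}.
\tag{6}
$$

Here $\xi$ is an intermediate point, and $\Pi_\pm$ is the monic polynomial with simple zeros at the endpoint nodes and double zeros at the interior nodes. Since $b_k>0$ on $(0,1/2)$, we have $P_-\le a\le P_+$ on $[x,y]\subset(0,1/2]$, with contact only at the nodes.

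This leads to the definition

$$
\Phi_k(\delta)=\max_{0<x<y\le1/2}\big[(1+\delta)L_k(x,y)-U_k(x,y)\big].
\tag{7}
$$

The bracket is positive for short intervals around any point of $(0,1/2)$, and it is at most $\delta\,s(y-x)$. It tends to $-\infty$ as $x\to0$ with $y-x$ bounded below, because $x$ is a node of $U_k$. The maximum is therefore attained.

**Result 1.**

(a) Every macroscopic cycle of order $k$ obeys $w\le T_1\Phi_k(\delta)$. If $N\ge3$ and $\alpha\equiv N^{-1}\ln[N(1+\Gamma\tau)]\le1/100$, every periodic steady state of order $k$ obeys

$$
w\le T_1\Phi_k(\delta)+C_k(T_1+T_2)\sqrt\alpha\,\ln(1/\alpha).
\tag{8}
$$

The constant $C_k$ depends only on $k$. The couplings are arbitrary and may depend on $N$.

(b) For every $\zeta>0$ there are a mean-field design of order $k$ and a duration $\tau_2$ that give a linearly stable cycle with $w>T_1\Phi_k(\delta)-\zeta$ for every sufficiently large $\tau_1$. If $k$ is odd, the periodic steady state obeys the same inequality for all sufficiently large $N$.

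*Proof.* The bound for macroscopic cycles was derived above, and Eq. (8) is proved in Appendix A.

For (b), take a maximizer $(x,y)$ of Eq. (7) and a small $\zeta'>0$. Set

$$
u_2=P_--\zeta',\qquad u_1=P_++\zeta'(z-x),
$$

omitting the last term if $k=1$. The hot velocity is positive on $[x,y]$, and we choose $\tau_2$ as the travel time from $x$ to $y$. The cold flow has a linearly stable fixed point at $x$, whose basin contains a neighborhood of $[x,y]$.

Let $I$ be a small closed interval around $x$. The hot stroke maps $I$ near $y$, inside this basin. For large $\tau_1$, the full period is then a contraction of $I$ into its interior. The resulting cycle has work $T_1\Phi_k-o(1)$ as first $I$ and then $\zeta'$ shrink.

For odd $k$, $b_k$ is positive on all of $(0,1)$. By Eq. (6), $u_1-a$ then has the sign of $z-x$ everywhere. A long cold stroke therefore maps all of $[0,1]$ into the interior of $I$. In the periodic steady state, the hot stroke starts in $I$ with probability $1-O(e^{-cN})$. Since the $e_\nu$ are bounded, the claim follows. ∎

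Three remarks are in order. First, the mean occupation of independent units obeys Eq. (3) exactly. Thus $T_1\Phi_1$ is their optimal work for every $N$, and it is the proper benchmark.

Second, every additional order helps, at all temperatures:

$$
\Phi_1<\Phi_2<\Phi_3<\cdots,\qquad \lim_{k\to\infty}\Phi_k=\delta\ln2 .
\tag{9}
$$

Indeed, the rules of order $k+1$ integrate $P_\pm$ exactly, so $L_{k+1}\ge L_k$ and $U_{k+1}\le U_k$. Equality in both would require their $k+2$ distinct nodes (Appendix B) to lie among only $k+1$ contact points. The limit holds because $L_k\le s(y)-s(x)\le U_k$, and both rules converge to this integral on each fixed interval.

Third, Appendix A uses only local detailed balance and an upper bound on the rates. Equation (8) therefore also covers Glauber and Metropolis rates. It covers the second design of Ref. [3] as well, whose driving forces act as shifts of $\epsilon_\nu$.

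### B. Efficiency at maximum power

At fixed period, maximizing the power is the same as maximizing the work. Consider any sequence of engines of order $k$ whose work tends to $T_1\Phi_k(\delta)$. They may be macroscopic cycles, or steady states with $\alpha\to0$. We denote any limit point of their efficiencies by $\eta_k^*$. This is the efficiency at maximum power at long fixed period.

The dynamics depends on energies and temperatures only through $\beta_\nu E_\nu$. Result 1(a) thus applies to the same process with $\delta$ replaced by any $\delta'>0$, which gives

$$
\Phi_k(\delta')\ge\Phi_k(\delta)+(\delta'-\delta)\,q_2/T_2+o(1).
$$

The function $\Phi_k$ is convex, being a maximum of affine functions. Every limit point of $q_2/T_2$ is therefore a subgradient $\Phi_k'$, and

$$
\eta_k^*=\frac{\Phi_k(\delta)}{(1+\delta)\,\Phi_k'(\delta)} .
\tag{10}
$$

**Result 2.** For fixed $k$ and $\delta\to0$,

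$$
\Phi_k(\delta)=c_k\,\delta^{1+1/k}\,[1+o(1)],\qquad
\eta_k^*=\frac{k}{k+1}\,\eta_c\,[1+o(1)],
\tag{11}
$$

where

$$
c_k=\max_{0<z<1/2}\left[\frac{k\,a(z)}{k+1}\right]^{1+1/k}\big[\gamma_kb_k(z)\big]^{-1/k},
\qquad \gamma_k=\frac1m\binom km^{-2}.
\tag{12}
$$

For fixed $\delta$ and $k\to\infty$, $\eta_k^*\to\eta_c$.

The proof is in Appendix B. Independent units, pairs and triples thus reach $1/2$, $2/3$ and $3/4$ of the Carnot efficiency. The gain in work over the best independent units diverges as $\delta^{-(k-1)/k}$.

The mechanism is that the field acting on one unit changes as the others flip. With interactions of order $k$, this field can follow the equilibrium value $a(z)$ so closely that a stroke of amplitude $\Delta$ produces entropy of order $\Delta^{k+1}$ per unit, instead of $\Delta^2$.

### C. Pair interactions and comparison with equilibrating cycles

For the interactions of Ref. [3], the two rules are the midpoint and trapezoidal rules:

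$$
\Phi_2(\delta)=\max_{0<x<y\le1/2}(y-x)\left[(1+\delta)\,a\!\left(\frac{x+y}2\right)-\frac{a(x)+a(y)}2\right].
\tag{13}
$$

The optimal hot field is a tangent to $a$, and the optimal cold field is a chord. Tangency is the spinodal condition. Near-optimal hot strokes thus operate just beyond a spinodal and are interrupted before they equilibrate.

**Result 3.** For every $\delta>0$:

(a) $\eta_2^*>\max\{2\eta_c/3,\ 1-\sqrt{T_1/T_2}\}$.

(b) If each stroke of an order-2 mean-field design ends at a global minimum of its free energy $e_\nu-s$, then $w\le\frac38T_1\delta^2$.

The proof is in Appendix C. Part (b) covers the equilibrating mean-field cycles of Ref. [5], even if their fields and couplings are varied together. By Eq. (11), interrupted strokes outperform all of them by a factor at least of order $\delta^{-1/2}$ near equilibrium.

## IV. Engines at finite period

### A. Main expressions for unrestricted order

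We now fix $\tau$ and allow arbitrary functions $E_\nu(n)$. For a Lagrange multiplier $\lambda>0$, define

$$
d_\nu(z)=\min_{A>0}\left[T_\nu A+\frac{\lambda}{v(z,A)}\right],\qquad
D_\lambda(z)=(T_2-T_1)|a(z)|-d_1(z)-d_2(z).
\tag{14}
$$

The minimizer $A_\nu(z)$ is explicit:

$$
\cosh\frac{A_\nu}2=B_\nu+\sqrt{1+B_\nu^2},\qquad B_\nu=\frac{\lambda}{8\Gamma T_\nu\sqrt{z(1-z)}} .
$$

With $[X]_+=\max(X,0)$, set

$$
w_\infty(\tau)=\inf_{\lambda>0}\left\{\lambda\tau+\int_0^{1/2}[D_\lambda(z)]_+\,dz\right\}.
\tag{15}
$$

**Result 4.** For every $N$, all energies $E_\nu(n)$ and any division of the period, the periodic steady state obeys

$$
w\le\Big(1+\frac1N\Big)w_\infty(\tau)+2(T_2-T_1)\frac{\ln(N+1)}N .
\tag{16}
$$

Conversely, for all $\tau,\zeta>0$, some mean-field design of period $\tau$ has $w>w_\infty(\tau)-\zeta$ in its periodic steady state for all sufficiently large $N$.

The proof is in Appendix D. Equation (15) is the optimal-control problem of a single unit whose level is driven continuously, of the type solved for a quantum dot in Ref. [18]. Result 4 shows that interactions held constant during each stroke reproduce this optimal control. It also shows that no permutation-invariant interaction does better as $N\to\infty$.

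### B. Influence of the period

The integral in Eq. (15) vanishes exactly when $\lambda\ge\mathcal P_0$, where

$$
\mathcal P_0=\max_{z,A_1,A_2}\frac{(T_2-T_1)a(z)-T_1A_1-T_2A_2}{1/v(z,A_1)+1/v(z,A_2)} .
\tag{17}
$$

This is the maximum power of one unit under infinitely fast switching, a limit known to be optimal for two-level engines [19]. Hence $w_\infty(\tau)/\tau\le\mathcal P_0$. Integrating the inequality implied by Eq. (17) along a macroscopic cycle likewise gives $\mathcal P\le\mathcal P_0$. The interaction order determines how slowly one may switch and still retain this power.

**Result 5.** Fix $k$ and let $\delta\to0$, with $\tau$ allowed to depend on $\delta$.

(a) If $\Gamma\tau\,\delta^{1-1/k}\to0$, there are linearly stable cycles of order $k$ and period $\tau$ with $\mathcal P/\mathcal P_0\to1$.

(b) If $\Gamma\tau\,\delta^{1-1/k}\to\infty$, the supremum of $\mathcal P/\mathcal P_0$ over macroscopic cycles of order $k$ and period $\tau$ tends to zero.

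*Proof.* Write $v=\Gamma\sinh(A/2)/\cosh(a/2)$. A positive numerator in Eq. (17) requires $A_1+A_2<\delta a$. Using $\sinh(A_\nu/2)\le(A_\nu/2)\cosh(\delta a/2)$ and $1/A_1+1/A_2\ge4/(A_1+A_2)$, the ratio in Eq. (17) is at most

$$
\frac{\Gamma T_1\delta^2a^2\cosh(\delta a/2)}{32\cosh(a/2)} .
$$

The choice $A_1=A_2=\delta a/4$ attains this to leading order, so

$$
\mathcal P_0=\frac{\Gamma T_1\delta^2}{32}\max_{a>0}\frac{a^2}{\cosh(a/2)}\,[1+o(1)].
\tag{18}
$$

Part (b) now follows from Results 1 and 2.

For (a), choose $y$ such that $a(y)$ is the maximizer in Eq. (18), and put $A=\delta a(y)/4$. Let $P$ be the Taylor polynomial of $a$ at $y$ of degree $k-1$. Take $u_2=P-A$ and $u_1=P+A$. To the left of $y$, the remainder $r=a-P$ is positive and of order $(y-z)^k$.

Consider the cycle between $x=y-\Delta$ and $y$. If $\Delta^k=o(\delta)$, both speeds equal $v(y,A)[1+o(1)]$, which is of order $\Gamma\delta$. The period $\tau$ is therefore obtained with $\Delta$ of order $\Gamma\tau\delta$, and the hypothesis ensures $\Delta^k=o(\delta)$.

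The work is $\frac12T_1\delta\,a(y)\Delta\,[1+o(1)]$. Dividing by $\tau\simeq2\Delta/v(y,A)$ reproduces Eq. (18). The derivative of the return map is the product of the final-to-initial velocity ratios of the two strokes. It equals

$$
\frac{\sinh[(A-r(x))/2]}{\sinh[(A+r(x))/2]}\in(0,1),
$$

so the cycle is linearly stable. ∎

In particular, near equilibrium, pair interactions recover the full fast-switching power at any fixed period.

## V. Conclusions

We have extended the collisional engine of Ref. [3] to many units and found its optimum for each interaction order. Every additional order increases the maximum work. Near equilibrium, the gain over independent units is unbounded, and the efficiency at maximum power is $k\eta_c/(k+1)$. Interactions of high order reproduce optimal continuous control at any period.

These results concern optimization at fixed period, with $N\to\infty$ taken before the limits of long period or small $\delta$. If arbitrarily fast switching is available, Eq. (16) shows that there is no extensive power gain over $\mathcal P_0$ at any fixed period. For even $k$, we have attained the optimum only on exponentially long-lived cycles. The optimum in the strict periodic steady state lies between $T_1\Phi_{k-1}$ and $T_1\Phi_k$, and its value remains open.

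## Appendix A: Upper bound at finite size

Throughout, $C$ denotes constants depending only on $k$, and *grid points* are multiples of $1/N$. Define $e_\nu(z)=\beta_\nu E_\nu(Nz)/N$ and $f=(1+\delta)e_2-e_1$.

**1. A sustained flux limits the rise of the free energy.** Let $G_\nu(n)=\beta_\nu E_\nu(n)-\ln\binom Nn$ and $g_n=G_2(n+1)-G_2(n)$. In the hot stroke, Eq. (1) gives

$$
\omega_{n+1,n}/\omega_{n,n+1}=e^{-g_n},\qquad \omega_{n+1,n}\le N\Gamma e^{-g_n/2}.
$$

Since the rates are constant, $\phi_n=\omega_{n+1,n}\theta_n-\omega_{n,n+1}\theta_{n+1}$, where $\theta_n=\int_{\rm hot}p_n\,dt\le\tau$.

Suppose that $\phi_n>\ell>0$ for $i\le n<j$. For these $n$,

$$
\theta_{n+1}<\theta_ne^{-g_n},\qquad \ell<N\Gamma\theta_ne^{-g_n/2}.
$$

Put $R=\ln(1+N\Gamma\tau/\ell)$. Use the second inequality at $n=j-1$, bounding $\theta_{j-1}$ either by $\tau$ or by iterating the first. This gives

$$
g_{j-1}/2\le R,\qquad G_2(j-1)-G_2(i)+g_{j-1}/2\le R .
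$$

Their sum is $G_2(j)-G_2(i)\le2R$. The reflected argument for the cold stroke gives $G_1(i)-G_1(j)\le2R$.

The same holds on every subinterval. We also have $0\le Ns(n/N)-\ln\binom Nn\le\ln(N+1)$. Hence all grid points $z\le z'$ in $[x,y]=[i/N,j/N]$ satisfy

$$
e_2(z')-e_2(z)-\rho\le s(z')-s(z)\le e_1(z')-e_1(z)+\rho,
\tag{A1}
$$

where $\rho=[2R+\ln(N+1)]/N$. In particular,

$$
f(z')-f(z)\le\delta[s(z')-s(z)]+(2+\delta)\rho .
\tag{A2}
$$

**2. Quadrature on a grid.** Let $[x',y']\subset[1/N,1/2]$ consist of $\Lambda$ grid cells, and let $S[P]$ be the left Riemann sum of $P$ over it. There is a $\Lambda_k$ such that, for $\Lambda\ge\Lambda_k$ and $\deg P\le k-1$,

$$
\begin{aligned}
P\le a\text{ at the grid points}&\ \Longrightarrow\ S[P]\le L_k(x',y')+C\ln N/N,\\
P\ge a\text{ at the grid points}&\ \Longrightarrow\ S[P]\ge U_k(x',y')-C\ln N/N .
\end{aligned}
\tag{A3}
$$

To see this, let $Q$ have degree at most $k-1$ and be nonnegative at the grid points. Let $\|Q\|$ be its maximum modulus on $[x',y']$. By Markov's inequality for polynomials, $Q$ varies by at most $2k^2\|Q\|/\Lambda$ within a cell. By equivalence of norms, $\|Q\|$ is at most $C$ times the mean of $|Q|$. Thus

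$$
\|Q\|\le C\left[\frac{S[Q]}{y'-x'}+\frac{2k^2\|Q\|}{\Lambda}\right],
$$

and for large $\Lambda$ the last term can be absorbed on the left.

On this interval, $0\le a\le\ln N$. In the first case of (A3) we may assume $S[P]\ge0$, and we take $Q=\ln N-P$. In the second we may assume $S[P]\le(y'-x')\ln N$, and we take $Q=P$. In both cases, $P$ varies by at most $C\ln N/\Lambda$ within a cell.

Since $a$ is monotone, the inequality between $P$ and $a$ extends to the whole interval up to this error. Also $|S[P]-\int P|\le C\ln N/N$. Applying the quadrature rule to $P$ proves (A3).

**3. The work carried by one interval.** Let $h\le1/4$ be a positive multiple of $1/N$. We claim that (A1) implies

$$
f(y)-f(x)\le\Phi_k(\delta)+C(2+\delta)\,[\rho/h+s(2h)].
\tag{A4}
$$

By (A2), the part of $[x,y]$ to the right of $\lfloor N/2\rfloor/N$ contributes at most $(2+\delta)\rho$. We may thus assume $y\le1/2$. If $y-x<2h+\Lambda_k/N$, the claim follows from (A2), the subadditivity of $s$, and $s(1/N)\le2\rho$.

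Otherwise, take $x'=x+h$ and $y'=y-h$, and define

$$
P_2(z)=\frac{e_2(z+h)-e_2(z)-\rho}{h},\qquad
P_1(z)=\frac{e_1(z)-e_1(z-h)+\rho}{h}.
$$

These polynomials have degree at most $k-1$. By (A1) and the concavity of $s$, they satisfy $P_2\le a\le P_1$ at the grid points of $[x',y']$.

Apart from the term in $\rho$, the sum $S[P_\nu]$ telescopes to an average of increments of $e_\nu$ over translates of $[x',y']$. Each translate omits two end pieces of $[x,y]$, each of length at most $2h$. Bounding those pieces by (A1) gives

$$
\begin{aligned}
e_2(y)-e_2(x)&\le S[P_2]+\rho/h+2\rho+2s(2h),\\
e_1(y)-e_1(x)&\ge S[P_1]-\rho/h-2\rho .
\end{aligned}
$$

Together with (A3) and $\ln N/N\le\rho$, this proves (A4).

**4. Summing over flux levels.** By Eq. (2),

$$
\frac w{T_1}=\sum_n\phi_n\Big[f\Big(\frac{n+1}N\Big)-f\Big(\frac nN\Big)\Big],\qquad
\phi_n=\int_0^1\big(\mathbf 1_{\phi_n>\ell}-\mathbf 1_{\phi_n<-\ell}\big)\,d\ell .
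$$

Let $K(\ell)\le N$ count the maximal runs of consecutive indices with $\phi_n>\ell$, together with those with $\phi_n<-\ell$. Each positive run contributes at most the right side of (A4). By reflection, so does each negative run.

Set $\phi_{-1}=\phi_N=0$. Since $\phi_{n-1}-\phi_n$ is the change of $p_n$ during the hot stroke,

$$
\int_0^1K\,d\ell=\frac12\sum_{n=0}^N|\phi_n-\phi_{n-1}|\le1 .
$$

Consequently,

$$
\int_0^1K\ln\frac1\ell\,d\ell\le\ln N+N\int_0^{1/N}\ln\frac1{N\ell}\,d\ell=\ln N+1 .
$$

As $R\le N\alpha+\ln(1/\ell)$, we obtain $\int K\rho\,d\ell\le C\alpha$. Hence

$$
w/T_1\le\Phi_k+C(2+\delta)[\alpha/h+s(2h)].
$$

The choice $h=\lceil N\sqrt\alpha\rceil/N\in[\sqrt\alpha,2\sqrt\alpha]$ gives Eq. (8). ∎

## Appendix B: Behavior near equilibrium

Write $\Delta=y-x$ and $\bar z=(x+y)/2$. The difference of the two quadrature rules annihilates polynomials of degree below $k$. On $[0,1]$, the magnitudes of their errors for $z^k$ are [17]

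$$
\text{Gauss: }\frac{1}{2m+1}\binom km^{-2},\qquad
\text{Lobatto: }\frac{m+1}{m(2m+1)}\binom km^{-2},\qquad
\text{Radau: }\frac1{2m}\binom km^{-2}.
$$

The two rules err in opposite directions, so their difference on $z^k$ is $(-1)^k\gamma_k\Delta^{k+1}$.

Together the rules have $k+1$ nodes. These are distinct, since a functional supported on $k$ points that annihilates all degrees below $k$ is zero. The difference is therefore a multiple of the $k$th divided difference at these nodes. The Hermite–Genocchi formula gives

$$
U_k-L_k=\frac{\gamma_k}{k}\,\Delta^{k+1}\,\langle b_k(Z)\rangle ,
\tag{B1}
$$

where $Z$ is a convex combination of the nodes with weights uniform on the simplex. The set of nodes is symmetric about $\bar z$, so $\langle Z\rangle=\bar z$.

For $\Delta\to0$ with $\bar z$ in a compact subset of $(0,1/2)$, the bracket in Eq. (7) is

$$
\delta\,a(\bar z)\Delta\,[1+o(1)]-\frac{\gamma_k}{k}\,b_k(\bar z)\Delta^{k+1}[1+o(1)].
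\tag{B2}
$$

The leading expression is largest at $\Delta^k=k\delta a/[(k+1)\gamma_kb_k]$. Optimizing over $\bar z$ shows that $\Phi_k\ge[c_k-o(1)]\delta^{1+1/k}$.

It remains to check that the true maximizers lie in the range of validity of (B2). On $(0,1/2]$,

$$
b_k(z)\ge\frac{1-2z}{z^k},\qquad a(z)\le C(1-2z)\ln\frac1z .
$$

On $[x,y]$ we have $1-2z\le2(1-2\bar z)$, and the mean of $\ln(1/z)$ is at most $\ln(e/y)$. Thus

$$
U_k-L_k\ge\frac{\gamma_k\Delta^{k+1}(1-2\bar z)}{k\,y^k},\qquad
L_k\le C\Delta(1-2\bar z)\ln\frac ey .
$$

At a maximizer, $U_k-L_k<\delta L_k$. It follows that

$$
\Delta\le Cy\Big(\delta\ln\frac ey\Big)^{1/k},\qquad
\Phi_k\le\delta L_k\le C(1-2\bar z)\,y\Big(\delta\ln\frac ey\Big)^{1+1/k}.
$$

The first inequality gives $\Delta\to0$. The second, combined with the lower bound on $\Phi_k$, keeps $y$ and $1-2\bar z$ away from zero. Hence (B2) applies, and $\Phi_k\sim c_k\delta^{1+1/k}$.

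By convexity, any subgradient at $\delta$ lies between the difference quotients taken to $(1-\xi)\delta$ and to $(1+\xi)\delta$. Letting $\delta\to0$ and then $\xi\to0$ gives $\Phi_k'\sim(1+1/k)c_k\delta^{1/k}$. Equation (10) then yields Eq. (11). At fixed $\delta$, the same argument and Eq. (9) give $\Phi_k'\to\ln2$ as $k\to\infty$, so $\eta_k^*\to\eta_c$. ∎

## Appendix C: Pair interactions at arbitrary temperatures

**Proof of Result 3(a).** The subgradients of $\Phi_2$ form the convex hull of the values of $L_2$ at the maximizers [20]. It therefore suffices to treat one maximizer.

Write its endpoints as $\bar z\mp h$, and put $\bar a=a(\bar z)$. The expression in Eq. (13) becomes $2h\bar a[\delta-X(h)]$, where

$$
e^{2\bar aX}=\frac{1-h^2/(1-\bar z)^2}{1-h^2/\bar z^2}>1 .
$$

Differentiation gives

$$
\bar a\,hX'=\frac1{1-h^2/\bar z^2}-\frac1{1-h^2/(1-\bar z)^2}>e^{2\bar aX}-1 .
$$

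Decreasing $h$ is always allowed, so maximality requires

$$
\delta\ge X+hX'>3X+2\bar aX^2 .
\tag{C1}
$$

The efficiency is $(\delta-X)/(1+\delta)$, which exceeds $2\eta_c/3$ by (C1).

It exceeds $1-(1+\delta)^{-1/2}$ exactly when $\delta>2X+X^2$. This follows from (C1) if $\bar a\ge1/2$ or $X\le1$. If $\bar a<1/2$, then $M\equiv1-2\bar z=\tanh(\bar a/2)<1/4$. Since $X$ increases with $h$ and $h\le M/2$,

$$
1+X\le\frac{\operatorname{artanh}2M}{2\operatorname{artanh}M}\le\frac1{1-4M^2}<\frac43 .
$$

So $X\le1$ in this case. ∎

**Proof of Result 3(b).** In terms of $M=1-2z$, write $e_\nu=-j_\nu M^2/2-H_\nu M$ up to a constant. Let $M_\nu$ be the final value in stroke $\nu$, put $\mu_\nu=M_\nu^2$, and define

$$
\chi(\mu)=\frac{\operatorname{artanh}\sqrt\mu}{\sqrt\mu}=\sum_{i\ge0}\frac{\mu^i}{2i+1}.
$$

Stationarity gives $H_\nu=[\chi(\mu_\nu)-j_\nu]M_\nu$. Global minimality gives $\chi(\mu_\nu)\ge j_\nu$, by comparison with $-M_\nu$ or, if $M_\nu=0$, by the second derivative. Therefore

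$$
e_\nu(M)=-\tfrac12\chi(\mu_\nu)M^2+\tfrac12[\chi(\mu_\nu)-j_\nu](M-M_\nu)^2+\text{const},
$$

with a nonnegative second term.

Let $\sigma_\nu\ge0$ be the decrease of $e_\nu-s$ in stroke $\nu$. The entropy terms cancel in the sum, which leaves

$$
\sigma_1+\sigma_2\ge\tfrac12(\mu_1-\mu_2)[\chi(\mu_1)-\chi(\mu_2)] .
$$

Every Taylor coefficient of $\chi'$ is at least $1/3$. The $i$th coefficient of $\chi^2$ is $(i+1)^{-1}\sum_{l=0}^i(2l+1)^{-1}\le1$. Hence $\chi'\ge\chi^2/3$.

The entropy gained in the hot stroke is $\Delta s=\frac12\int_{\mu_2}^{\mu_1}\chi\,d\mu$. The Cauchy–Schwarz inequality then gives $\sigma_1+\sigma_2\ge\frac23(\Delta s)^2$, and

$$
\frac w{T_1}=\delta\,\Delta s-\sigma_1-(1+\delta)\sigma_2\le\delta\,\Delta s-\tfrac23(\Delta s)^2\le\tfrac38\delta^2 .\qquad∎
$$

## Appendix D: Exact optimum at finite period

**1. Shape of $D_\lambda$.** The function $1/v=\cosh(a/2)/[\Gamma\sinh(A/2)]$ is strictly log-convex in $(a,A)$. Thus $d_\nu$ is strictly convex in $a$, and $D_\lambda$ is strictly concave in $a\ge0$.

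It is negative at $a=0$. It tends to $-\infty$ as $a\to\infty$, because $\Gamma/v\ge e^{(a-A)/2}$ implies $d_\nu\ge T_\nu a-\text{const}$. Hence $[D_\lambda]_+$ is unimodal on $(0,1/2)$. For $0<\lambda<\mathcal P_0$, its support there is an interval $[x,y]\subset(0,1/2)$ that depends continuously on $\lambda$.

**2. Upper bound.** Let $z_n=(n+1)/(N+1)$. Equation (1) gives exactly

$$
J_n=(N+1)\sqrt{p_np_{n+1}}\;v(z_n,\mathcal A_n),\qquad
\mathcal A_n=a(z_n)-u_n^{(\nu)}+\ln\frac{p_n}{p_{n+1}} .
$$

By the definition of $d_\nu$,

$$
|J_n|\,d_\nu(z_n)\le T_\nu J_n\mathcal A_n+\lambda(N+1)\sqrt{p_np_{n+1}} .
$$

Let $\Sigma_\nu=\int\sum_nJ_n\mathcal A_n\,dt$ be the entropy produced in stroke $\nu$. Sum over $n$, use $\sum_n\sqrt{p_np_{n+1}}\le1$, and integrate over the stroke. This gives

$$
\sum_n|\phi_n|\,d_\nu(z_n)\le T_\nu\Sigma_\nu+\lambda(N+1)\tau_\nu .
\tag{D1}
$$

Let $\Delta\mathcal S\le\ln(N+1)$ be the change of $-\sum_np_n\ln p_n$ during the hot stroke. Equation (2) can be written as

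$$
Nw=(T_2-T_1)\Big[\Delta\mathcal S+\sum_n\phi_na(z_n)\Big]-T_1\Sigma_1-T_2\Sigma_2 .
$$

Insert (D1), and pair each $n$ having $z_n<1/2$ with $n'=N-1-n$, for which $z_{n'}=1-z_n$. A term with $z_n=1/2$ is nonpositive. Each pair contributes at most

$$
\big([\phi_n]_++[-\phi_{n'}]_+\big)\,[D_\lambda(z_n)]_+ .
$$

The first factor is at most one, because $\phi_n$, $\phi_{n'}$ and $\phi_n-\phi_{n'}$ are all changes of probabilities. Therefore

$$
Nw\le(T_2-T_1)\ln(N+1)+(N+1)\lambda\tau+\sum_{z_n<1/2}[D_\lambda(z_n)]_+ .
$$

By unimodality, the last sum is at most $(N+1)\int_0^{1/2}[D_\lambda]_+dz$ plus its largest term. That term is at most $(T_2-T_1)\ln N$. Taking the infimum over $\lambda$ proves Eq. (16).

**3. An optimal cycle.** For $0<\lambda<\mathcal P_0$, take $u_2=a-A_2$ and $u_1=a+A_1$ on $[x,y]$. The corresponding cycle has period

$$
\tau(\lambda)=\int_x^y\left[\frac1{v(z,A_1)}+\frac1{v(z,A_2)}\right]dz .
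$$

Its work is $\lambda\tau(\lambda)+\int_x^yD_\lambda\,dz\ge w_\infty(\tau(\lambda))$.

The function $\tau(\lambda)$ is continuous. It tends to zero as $\lambda\to\mathcal P_0$, where the interval shrinks to a point. It diverges as $\lambda\to0$, where the interval fills $(0,1/2)$ and the speeds vanish. Every period therefore occurs.

**4. Attainment in the steady state.** Take this cycle for a period $\tau'<\tau$, and let $\xi>0$ be small. Choose a continuous cold velocity on $[0,1]$ with the following properties:

- It agrees with the optimal velocity on $[x+\xi,y]$.
- It is bounded on $[x-\xi,y+\xi]$, uniformly in $\xi$.
- Outside $(x-\xi,x+\xi)$, it is nonzero and points toward $x$.
- It crosses $[0,x-\xi]$ and $[y,1]$ in time $O(\xi)$.

Choose the hot velocity in the same way, with target $y$. Solving Eq. (3) for the fields gives continuous functions on $[0,1]$, because both velocities point inward at the ends.

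Lengthen each stroke by $(\tau-\tau')/2$. For small $\xi$, each stroke then carries all of $[0,1]$ to within $\xi$ of its target, with time to spare. The speeds outside the target intervals are bounded below. This property therefore survives a sufficiently accurate uniform approximation of the fields by polynomials.

For the resulting mean-field design, the law of large numbers applies uniformly in the initial state. In the periodic steady state, the strokes thus end within $2\xi$ of $x$ and $y$, with probability tending to one. The fields are bounded on $[x-\xi,y+\xi]$ uniformly in $\xi$, and the tolerance in the law of large numbers is arbitrary, so

$$
\liminf_{N\to\infty}w\ge w_\infty(\tau')-O(\xi).
$$

Finally, $w_\infty$ is concave and hence continuous for $\tau>0$. Letting $\xi\to0$ and $\tau'\to\tau$ completes the proof. ∎
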